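\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}

\numberwithin{equation}{section}

\title[Strong density for fractional Sobolev maps]{An elementary proof of strong density\\ for fractional Sobolev maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(N^n\) be a compact manifold, \(0<s<1\), \(1\le p<\infty\) and \(sp<m\).
Bousquet, Ponce and Van Schaftingen proved that smooth maps are strongly dense in \(W^{s,p}(Q^m;N^n)\) when \(N^n\) is \(\floor{sp}\) connected.
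We give a short self-contained proof, which is the same for \(sp<1\) and for \(sp\ge1\) and uses no density theorem in \(W^{1,q}\).
The map is mollified, composed with a retraction onto the \(\floor{sp}\) dimensional skeleton of a generic grid, and contracted to a point near the singular set of the retraction.
Only the group \(\pi_{\floor{sp}}(N^n)\) has to be trivial, so the argument also proves the more general density theorem of Brezis and Mironescu.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the approximation by smooth maps of fractional Sobolev maps that are constrained to a manifold.
Fix \(0<s<1\), \(1\le p<\infty\) and a smooth compact manifold \(N^n\subset\R^\nu\) without boundary.
We write \(Q^m_r(x)=x+(-r,r)^m\), \(Q^m_r=Q^m_r(0)\) and \(Q^m=Q^m_1\).
For an open set \(\Omega\subset\R^m\) and a measurable map \(u:\Omega\to\R^\nu\), let
\[
[u]_{W^{s,p}(\Omega)}^p=\int\limits_\Omega\int\limits_\Omega\frac{\abs{u(x)-u(y)}^p}{\abs{x-y}^{m+sp}}\dif x\dif y,
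\qquad
\norm{u}_{W^{s,p}(\Omega)}^p=\norm{u}_{L^p(\Omega)}^p+[u]_{W^{s,p}(\Omega)}^p.
\]
The class \(W^{s,p}(Q^m;N^n)\) consists of the maps of finite norm on \(Q^m\) whose values lie almost everywhere in \(N^n\).
When is every such map a limit, for this norm, of maps in \(C^\infty(\overline Q^m;N^n)\)?

For \(sp\ge m\) no condition is needed: a mollification of \(u\) is uniformly close to \(N^n\) and can be projected onto it \cite{SU,BN}.
For \(sp<m\) the topology of \(N^n\) matters, and Bousquet, Ponce and Van Schaftingen obtained the following \cite[Theorem~2]{BPVS}:

\begin{theorem}\label{thmConnected}
Let \(sp<m\).
If the groups \(\pi_0(N^n),\dots,\pi_{\floor{sp}}(N^n)\) are all trivial, then \(C^\infty(\overline Q^m;N^n)\) is strongly dense in \(W^{s,p}(Q^m;N^n)\).
\end{theorem}

Here \(\floor{sp}\) is the largest integer not exceeding \(sp\).
The triviality of \(\pi_\ell(N^n)\) says that continuous maps from \(\mathbb S^\ell\) to \(N^n\) extend continuously to the ball of dimension \(\ell+1\).
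For \(\ell=\floor{sp}\) this is necessary for density \cite{SU,Escobedo,BM}.
Brezis and Mironescu showed that the other assumptions can be dropped \cite[Theorem~4]{BM}:

\begin{theorem}\label{thmMain}
Let \(sp<m\).
If \(\pi_{\floor{sp}}(N^n)\) is trivial, then \(C^\infty(\overline Q^m;N^n)\) is strongly dense in \(W^{s,p}(Q^m;N^n)\).
\end{theorem}

The proof of Theorem~\ref{thmConnected} in \cite{BPVS} has two independent parts.
For \(sp\ge1\) it combines the singular projection of Hardt and Lin \cite{HardtLin}, Sard's lemma, the Gagliardo--Nirenberg inequality and Haj\l asz's density theorem in \(W^{1,q}\) \cite{Hajlasz}.
For \(sp<1\) it uses Haar projections.
Brezis and Mironescu approximate \(u\) by homogeneous extensions of its restrictions to skeletons, develop an approximation theory in fractional spaces on these skeletons, and conclude for \(sp\ge1\) with Bethuel's theorem in \(W^{1,q}\) \cite{Bethuel,HangLin}.
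Mucci \cite{Mucci} has approached the problem through extensions to weighted Sobolev spaces.
Detaille \cite{Detaille} has proved Theorem~\ref{thmMain} for all \(s>0\) by means of good and bad cubes, opening, adaptive smoothing, thickening and shrinking.

We give a direct proof of Theorem~\ref{thmMain}, and hence of Theorem~\ref{thmConnected}.
Besides integration theory, it takes for granted only the tubular neighborhood theorem, the Weierstrass approximation theorem, and the use of cutoffs and mollifiers in the linear space \(W^{s,p}\).

The closest earlier work is \cite{BM}, from which we take the idea of using homogeneous extensions in all the cubes of a grid and averaging over the translations of the grid.
The proof becomes short for three reasons.
First, the retraction onto the skeleton satisfies a Lipschitz-type inequality for all pairs of points (Lemma~\ref{lemRetraction}).
A composition estimate in the spirit of \cite{Detaille} (Lemma~\ref{lemComposition}) then bounds the Gagliardo seminorm, with no induction on the faces and no discussion of the relative position of two cubes.
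Second, we mollify in \(\R^m\) before retracting, so that no Sobolev space on a skeleton appears.
Third, the singularities are removed directly in \(W^{s,p}\) by one formula, which adapts constructions of Haj\l asz \cite{Hajlasz} and of Hang and Lin \cite{HangLin}.

\section{Strong density for \boldmath$sp<m$}

From now on \(sp<m\) and \(\ell=\floor{sp}\), so that
\[
\ell\le sp<\ell+1\le m.
\]
On the domain \(\R^m\) we use the \emph{maximum norm} \(\abs{x}=\max_i\abs{x_i}\); this replaces the norm of \(W^{s,p}\) by an equivalent one.
We fix \(\iota>0\) so small that the nearest point projection \(\Pi\) onto \(N^n\) is smooth near the closure of
\[
O=\{y\in\R^\nu:\dist(y,N^n)<\iota\}.
\]
In particular, \(\Pi\) is Lipschitz continuous on \(O\).

The proof has two steps: (1) \(u\) is close to a homogeneous map with values in \(O\), and (2) such a map is close to a smooth map with values in \(O\).
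To state them we need the retraction onto a skeleton.

Consider the grid formed by the cubes \(\overline Q^m+2k\), with \(k\in\Z^m\).
Its \(j\) dimensional skeleton \(K^j\) is the set of points having at most \(j\) coordinates that are not odd integers.
Let \(d(x)\in[0,1]\) be the \((\ell+1)\)th smallest of the \(m\) numbers \(\dist(x_i,2\Z)\):
\[
d(x)=\min_{\substack{I\subset\{1,\dots,m\}\\ \#I=\ell+1}}\ \max_{i\in I}\ \dist(x_i,2\Z).
\]
The function \(d\) is \(1\)-Lipschitz and vanishes only on a negligible set, the dual skeleton.
For \(0<\delta\le1\), define a continuous function \(\phi_\delta:\R\to\R\) by
\[
\phi_\delta(2k+t)=2k+\frac{t}{\max\{\abs t,\delta\}}
\qquad\text{for \(k\in\Z\) and \(\abs t\le1\).}
\]
Whenever \(d(x)>0\), we set
\[
\Phi(x)=\bigl(\phi_{d(x)}(x_1),\dots,\phi_{d(x)}(x_m)\bigr).
\]
This is a closed formula for the classical iterated radial projection; compare \cite{FF,White}.
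Both \(d\) and \(x\mapsto\Phi(x)-x\) are \(2\Z^m\)-periodic.

\begin{lemma}\label{lemRetraction}
The function \(d^{-sp}\) is integrable on \(Q^m\).
If \(d(x)>0\) and \(d(y)>0\), then \(\Phi(x)\) belongs to \(K^\ell\) and to every cube of the grid containing \(x\), and
\[
\abs{\Phi(x)-x}\le1,
\qquad
\abs{\Phi(x)-\Phi(y)}\le\frac{2\abs{x-y}}{d(x)}.
\]
\end{lemma}

\begin{proof}
On \(Q^m\) we have \(d(x)^{-sp}\le\sum_{\#I=\ell+1}(\max_{i\in I}\abs{x_i})^{-sp}\), and each term is integrable because \(sp<\ell+1\).

At most \(\ell\) indices satisfy \(\dist(x_i,2\Z)<d(x)\).
For the others \(\phi_{d(x)}(x_i)\) is an odd integer, so \(\Phi(x)\in K^\ell\).
Since \(\phi_\delta\) maps each interval \([k,k+1]\), with \(k\in\Z\), into itself, \(\Phi\) preserves the cubes and \(\abs{\Phi(x)-x}\le1\).

Finally, \(\phi_\delta\) is \(1/\delta\)-Lipschitz.
For \(\abs t\le1\), and thus for every \(t\in\R\),
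\[
\abs{\phi_\delta(t)-\phi_{\delta'}(t)}\le\frac{\abs{\delta-\delta'}}{\delta},
\]
as one sees by reducing the two fractions to a common denominator.
Taking \(\delta=d(x)\) and \(\delta'=d(y)\), we get
\[
\abs{\phi_\delta(x_i)-\phi_{\delta'}(y_i)}
\le\frac{\abs{x_i-y_i}}{\delta}+\frac{\abs{\delta-\delta'}}{\delta}
\le\frac{2\abs{x-y}}{d(x)}.\qedhere
\]
\end{proof}

Given \(0<r\le1/4\) and \(\xi\in Q^m\), we move the grid by \(x\mapsto r(\xi+x)\) and set
\[
d_{r,\xi}(x)=d\Bigl(\frac xr-\xi\Bigr),
\qquad
\Phi_{r,\xi}(x)=r\xi+r\Phi\Bigl(\frac xr-\xi\Bigr).
\]
Outside the negligible set \(\{d_{r,\xi}=0\}\), Lemma~\ref{lemRetraction} gives
\begin{equation}\label{eqPhi}
\abs{\Phi_{r,\xi}(x)-x}\le r,
\qquad
\abs{\Phi_{r,\xi}(x)-\Phi_{r,\xi}(y)}\le\frac{2\abs{x-y}}{d_{r,\xi}(x)}.
\end{equation}
Let \(P_{r,\xi}\) be the union of the cubes of the new grid that meet \(\overline Q^m\).
It is a product of intervals and is contained in \(\overline Q^m_{3/2}\).
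We denote its \(j\) dimensional skeleton by \(P^j_{r,\xi}=P_{r,\xi}\cap r(\xi+K^j)\).
On \(\overline Q^m\), the map \(\Phi_{r,\xi}\) takes its values in \(P^\ell_{r,\xi}\).

By a \emph{homogeneous map with values in \(O\)} we mean a map on \(Q^m\) of the form
\[
w\circ\Phi_{r,\xi},
\qquad\text{where \(w\in C^\infty(\R^m;\R^\nu)\) and \(w(P^\ell_{r,\xi})\subset O\).}
\]
The two steps read as follows; the topology of \(N^n\) enters only in the second.

\begin{proposition}\label{propHomogeneous}
Every \(u\in W^{s,p}(Q^m;N^n)\) is a limit in \(W^{s,p}(Q^m;\R^\nu)\) of homogeneous maps with values in \(O\).
\end{proposition}

\begin{proposition}\label{propRemoval}
If \(\pi_\ell(N^n)\) is trivial, then every homogeneous map with values in \(O\) is a limit in \(W^{s,p}(Q^m;\R^\nu)\) of maps in \(C^\infty(\overline Q^m;O)\).
\end{proposition}

We prove these propositions in the next two sections, and first deduce the theorem from them.
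What remains to be checked is the continuity of composition with \(\Pi\); compare \cite[(5.43)]{BBM}.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let \(u\in W^{s,p}(Q^m;N^n)\).
The two propositions provide maps \(v_j\in C^\infty(\overline Q^m;O)\) converging to \(u\) in \(W^{s,p}\).
The maps \(\Pi\circ v_j\in C^\infty(\overline Q^m;N^n)\) converge to \(\Pi\circ u=u\) in \(L^p\).
Write
\[
\Delta f(x,y)=\frac{f(x)-f(y)}{\abs{x-y}^{s+m/p}},
\]
so that \(\Delta v_j\to\Delta u\) in \(L^p(Q^m\times Q^m)\).
Along a subsequence, \(v_j\to u\) almost everywhere and \(\abs{\Delta v_j}\le F\) for a fixed \(F\in L^p(Q^m\times Q^m)\).
Then \(\Delta(\Pi\circ v_j)\to\Delta u\) almost everywhere and \(\abs{\Delta(\Pi\circ v_j)}\le\Lip(\Pi)F\).
By dominated convergence, \([\Pi\circ v_j-u]_{W^{s,p}(Q^m)}\to0\).
\end{proof}

\section{Approximation by homogeneous maps}

The proof of Proposition~\ref{propHomogeneous} rests on two estimates of the Gagliardo seminorm, both suited to the second inequality in \eqref{eqPhi}.
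In this section, \(C\) denotes constants depending only on \(m\), \(s\), \(p\) and on the mollifier chosen below.
For a Borel map \(f:\R^m\to\R^\nu\) and \(a\in\R^m\), let
\[
D^{s,p}f(a)=\biggl(\,\int\limits_{\R^m}\frac{\abs{f(z)-f(a)}^p}{\abs{z-a}^{m+sp}}\dif z\biggr)^{1/p},
\]
so that \(\norm{D^{s,p}f}_{L^p(\R^m)}=[f]_{W^{s,p}(\R^m)}\).

The first estimate plays the role of the chain rule.
The inner map may have a negligible image, as \(\Phi\) does.

\begin{lemma}\label{lemComposition}
Let \(\Psi:\R^m\to\R^m\) and \(\lambda:\R^m\to(0,\infty)\) be measurable, and assume that \(\abs{\Psi(x)-\Psi(y)}\le\lambda(x)\abs{x-y}\) for all \(x\) and \(y\) outside a negligible set.
Then, for every continuous map \(f:\R^m\to\R^\nu\),
\[
[f\circ\Psi]_{W^{s,p}(\R^m)}^p\le C\int\limits_{\R^m}\lambda(x)^{sp}\,D^{s,p}f(\Psi(x))^p\dif x.
\]
\end{lemma}

The proof starts by averaging around the midpoint of two points.
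This classical device is used by Detaille \cite{Detaille} to estimate compositions in the same way.

\begin{proof}
The quantity
\[
\omega(a,\rho)=\int\limits_{\abs{z-a}\le\rho}\frac{\abs{f(z)-f(a)}^p}{\abs{z-a}^m}\dif z
\]
is nondecreasing in \(\rho\).
Given \(a\ne b\), the cube with center \((a+b)/2\) and side \(\abs{a-b}\) has volume \(\abs{a-b}^m\), and its points are within distance \(\abs{a-b}\) of both \(a\) and \(b\).
Averaging the inequality \(\abs{f(a)-f(b)}^p\le2^{p-1}(\abs{f(z)-f(a)}^p+\abs{f(z)-f(b)}^p)\) over \(z\) in this cube gives
\[
\abs{f(a)-f(b)}^p\le2^{p-1}\bigl(\omega(a,\abs{a-b})+\omega(b,\abs{a-b})\bigr),
\]
which also holds for \(a=b\).
Take \(a=\Psi(x)\) and \(b=\Psi(y)\).
We bound \(\abs{a-b}\) by \(\lambda(x)\abs{x-y}\) in the first term and by \(\lambda(y)\abs{x-y}\) in the second.
By symmetry,
\[
[f\circ\Psi]_{W^{s,p}(\R^m)}^p
\le2^p\int\limits_{\R^m}\int\limits_{\R^m}\frac{\omega(\Psi(x),\lambda(x)\abs h)}{\abs h^{m+sp}}\dif h\dif x.
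\]
By Fubini's theorem, still with \(a=\Psi(x)\), the inner integral equals
\[
\int\limits_{\R^m}\frac{\abs{f(z)-f(a)}^p}{\abs{z-a}^m}
\biggl(\,\int\limits_{\abs h\ge\abs{z-a}/\lambda(x)}\frac{\dif h}{\abs h^{m+sp}}\biggr)\dif z
=C\lambda(x)^{sp}D^{s,p}f(a)^p.\qedhere
\]
\end{proof}

The second estimate is an elementary substitute for the Gagliardo--Nirenberg inequality.

\begin{lemma}\label{lemInterpolation}
Let \(S\subset Q^m\), \(\lambda:S\to(0,\infty)\) and \(g:Q^m\to\R^\nu\) be measurable.
Assume that \(\abs g\le M\), that \(g=0\) outside \(S\), and that \(\abs{g(x)-g(y)}\le\lambda(x)\abs{x-y}\) for almost every \((x,y)\in S\times Q^m\).
Then
\[
\norm g_{W^{s,p}(Q^m)}^p\le M^p\abs S+CM^{(1-s)p}\int\limits_S\lambda^{sp}.
\]
\end{lemma}

\begin{proof}
We may assume that \(M>0\).
Only pairs with at least one point in \(S\) contribute to the seminorm, so
\[
[g]_{W^{s,p}(Q^m)}^p\le2\int\limits_S\int\limits_{\R^m}\frac{\min\{2M,\lambda(x)\abs h\}^p}{\abs h^{m+sp}}\dif h\dif x.
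\]
The inner integral converges because \(0<s<1\).
The substitution \(h=Mh'/\lambda(x)\) shows that it equals \(CM^{(1-s)p}\lambda(x)^{sp}\).
\end{proof}

We now average over the translations of the grid, as in \cite{FF,BM}.

\begin{lemma}\label{lemAverage}
For every \(f\in C_c^\infty(\R^m;\R^\nu)\) and every \(0<r\le1/4\),
\begin{enumerate}[\((i)\)]
\item \(\displaystyle\int_{Q^m}\norm{f\circ\Phi_{r,\xi}}_{W^{s,p}(Q^m)}^p\dif\xi\le C\norm f_{W^{s,p}(\R^m)}^p\),
\smallskip
\item \(\displaystyle\int_{Q^m}\norm{f\circ\Phi_{r,\xi}-f}_{W^{s,p}(Q^m)}^p\dif\xi\le C\Lip(f)^p\,r^{(1-s)p}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(G=\abs f^p+(D^{s,p}f)^p\).
By \eqref{eqPhi}, Lemma~\ref{lemComposition} and the inequality \(d\le1\),
\[
\norm{f\circ\Phi_{r,\xi}}_{W^{s,p}(Q^m)}^p\le C\int\limits_{\R^m}\frac{G(\Phi_{r,\xi}(x))}{d_{r,\xi}(x)^{sp}}\dif x.
\]
For fixed \(x\), set \(\zeta=x/r-\xi\).
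Then \(d_{r,\xi}(x)=d(\zeta)\) and \(\Phi_{r,\xi}(x)=x+r(\Phi(\zeta)-\zeta)\) are \(2\Z^m\)-periodic functions of \(\zeta\).
Hence
\[
\begin{split}
\int\limits_{\R^m}\int\limits_{Q^m}\frac{G(\Phi_{r,\xi}(x))}{d_{r,\xi}(x)^{sp}}\dif\xi\dif x
&=\int\limits_{\R^m}\int\limits_{Q^m}\frac{G\bigl(x+r(\Phi(\zeta)-\zeta)\bigr)}{d(\zeta)^{sp}}\dif\zeta\dif x\\
&=\int\limits_{Q^m}d^{-sp}\int\limits_{\R^m}G,
\end{split}
\]
where in the last step we integrated first in \(x\).
Since \(d^{-sp}\) is integrable, this proves \((i)\).

By \eqref{eqPhi}, Lemma~\ref{lemInterpolation} applies to \(g=f\circ\Phi_{r,\xi}-f\) with \(S=Q^m\), \(M=r\Lip(f)\) and \(\lambda=3\Lip(f)/d_{r,\xi}\).
As \(r\le1\) and \(d\le1\), it gives
\[
\norm{f\circ\Phi_{r,\xi}-f}_{W^{s,p}(Q^m)}^p\le C\Lip(f)^p\,r^{(1-s)p}\int\limits_{Q^m}d_{r,\xi}(x)^{-sp}\dif x.
\]
By periodicity, \(\int_{Q^m}d_{r,\xi}(x)^{-sp}\dif\xi=\int_{Q^m}d^{-sp}\) for every \(x\), and \((ii)\) follows.
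\end{proof}

So far we have used that \(sp<\ell+1\).
The inequality \(sp\ge\ell\) keeps the mollifications close to \(N^n\) on almost every skeleton.
This is the argument of Schoen and Uhlenbeck \cite{SU} and of Brezis and Nirenberg \cite{BN}, carried out along a plane.
Fix a nonnegative \(\varphi\in C_c^\infty(Q^m)\) with integral \(1\), and let \(\varphi_t(x)=t^{-m}\varphi(x/t)\).

\begin{lemma}\label{lemSkeleton}
Let \(u\in W^{s,p}(\R^m;\R^\nu)\) be a Borel map such that \(u(Q^m_2)\subset N^n\), and let \(0<r\le1/4\).
For almost every \(\xi\in Q^m\), we have \((\varphi_t*u)(P^\ell_{r,\xi})\subset O\) for all sufficiently small \(t>0\).
\end{lemma}

\begin{proof}
The set \(r(\xi+K^\ell)\) is a locally finite union of \(\ell\) dimensional planes parallel to coordinate planes.
By Fubini's theorem, for almost every \(\xi\) the function \((D^{s,p}u)^p\) is integrable on each of them with respect to the Hausdorff measure \(\mathcal H^\ell\).
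(For \(\ell=0\) the planes are points and \(\mathcal H^0\) is the counting measure.)
It is thus enough to prove that \(\dist(\varphi_t*u,N^n)\to0\) uniformly on \(V\cap\overline Q^m_{3/2}\) for each such plane \(V\).

Let \(x\in V\cap\overline Q^m_{3/2}\), \(0<t<1/2\) and \(y\in V\cap Q^m_t(x)\).
Since \(u(y)\in N^n\) and \(Q^m_t(x)\subset Q^m_{2t}(y)\), Jensen's inequality gives
\[
\dist(\varphi_t*u(x),N^n)^p
\le\frac C{t^m}\int\limits_{Q^m_{2t}(y)}\abs{u(z)-u(y)}^p\dif z
\le Ct^{sp}D^{s,p}u(y)^p.
\]
The set \(V\cap Q^m_t(x)\) has measure \((2t)^\ell\), so averaging over \(y\) yields
\[
\dist(\varphi_t*u(x),N^n)^p\le Ct^{sp-\ell}\int\limits_{V\cap Q^m_t(x)}(D^{s,p}u)^p\dif\mathcal H^\ell.
\]
If \(sp>\ell\), the right-hand side tends to \(0\) uniformly in \(x\).
If \(sp=\ell\), then \(\ell\ge1\) and the same holds by the absolute continuity of the integral.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propHomogeneous}]
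Extend \(u\) to \(Q^m_3\) by reflections across the faces of \(Q^m\).
The folding map does not increase distances and is an isometry on each of \(3^m\) cubes, so \([u]_{W^{s,p}(Q^m_3)}^p\le9^m[u]_{W^{s,p}(Q^m)}^p\).
Multiply the extension by a function in \(C_c^\infty(Q^m_3)\) equal to \(1\) on \(Q^m_2\).
After a modification on a negligible set, we obtain a compactly supported Borel map \(u\in W^{s,p}(\R^m;\R^\nu)\) with \(u(Q^m_2)\subset N^n\).
The maps \(u_t=\varphi_t*u\) belong to \(C_c^\infty(\R^m;\R^\nu)\) and converge to \(u\) in \(W^{s,p}(\R^m;\R^\nu)\) as \(t\to0\).

For \(t,\tau>0\) we write
\[
u_t\circ\Phi_{r,\xi}-u=(u_t-u_\tau)\circ\Phi_{r,\xi}+(u_\tau\circ\Phi_{r,\xi}-u_\tau)+(u_\tau-u).
\]
Take \(t=1/j\).
By Fatou's lemma and Lemma~\ref{lemAverage},
\begin{multline*}
\int\limits_{Q^m}\liminf_{j\to\infty}\,\norm{u_{1/j}\circ\Phi_{r,\xi}-u}_{W^{s,p}(Q^m)}^p\dif\xi\\
\le C\norm{u-u_\tau}_{W^{s,p}(\R^m)}^p+C\Lip(u_\tau)^p\,r^{(1-s)p}.
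\end{multline*}
Given \(\eta>0\), choose first \(\tau\) and then \(r\) so that the right-hand side is less than \(\eta^p\abs{Q^m}\).
The integrand is then less than \(\eta^p\) on a set of positive measure.
Pick \(\xi\) in this set for which the conclusion of Lemma~\ref{lemSkeleton} holds.
For a suitable large \(j\), the map \(w=u_{1/j}\) satisfies both \(w(P^\ell_{r,\xi})\subset O\) and \(\norm{w\circ\Phi_{r,\xi}-u}_{W^{s,p}(Q^m)}<\eta\).
\end{proof}

\section{Removal of the singularities}

To prove Proposition~\ref{propRemoval}, we insert a homotopy to a constant in a thin neighborhood of the dual skeleton.
Haj\l asz \cite{Hajlasz} does this in the target, and Hang and Lin \cite{HangLin} in the domain.
We fix a homogeneous map \(w\circ\Phi_{r,\xi}\) with values in \(O\), and abbreviate \(P=P_{r,\xi}\) and \(P^j=P^j_{r,\xi}\).
The homotopy comes from a standard topological fact:

\begin{lemma}\label{lemHomotopy}
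If \(\pi_\ell(N^n)\) is trivial, then there exists \(H\in C^\infty(\R^m\times\R;\R^\nu)\) such that \(H(\cdot,0)\) is constant, \(H(\cdot,1)=w\) and \(H(P^\ell\times[0,1])\subset O\).
\end{lemma}

\begin{proof}
The map \(w|_{P^\ell}\) is homotopic in \(O\), along segments, to \(\Pi\circ w|_{P^\ell}\).
By assumption, the latter extends over each face of dimension \(\ell+1\), and hence to a continuous map from \(P^{\ell+1}\) to \(N^n\).

Next, \(P^\ell\) can be contracted to a point inside \(P^{\ell+1}\).
Indeed, fix a vertex \(c\) of \(P\), and slide the coordinates of \(z\in P^\ell\) to those of \(c\), one after the other.
The point stays in \(P\), which is a product of intervals.
At each moment at most \(\ell+1\) of its coordinates are off the grid: the moving one and at most \(\ell\) of the original ones.

Together, these two facts give a continuous map \(h:P^\ell\times[0,1]\to O\) such that \(h(\cdot,0)\) is a constant \(b\) and \(h(\cdot,1)=w|_{P^\ell}\).
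Given \(\delta>0\), take a polynomial map \(q\) with \(\abs{q-h}\le\delta\) on \(P^\ell\times[0,1]\), and set
\[
H(z,\theta)=q(z,\theta)+\theta\bigl(w(z)-q(z,1)\bigr)+(1-\theta)\bigl(b-q(z,0)\bigr).
\]
Then \(H(\cdot,0)=b\), \(H(\cdot,1)=w\), and \(\abs{H-h}\le2\delta\) on \(P^\ell\times[0,1]\).
The image of \(h\) is a compact subset of the open set \(O\), so it suffices to take \(\delta\) small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propRemoval}]
For \(0<\epsilon<1\) and \(x\in Q^m_2\) such that \(d_{r,\xi}(x)>0\), let
\[
v_\epsilon(x)=H\bigl(\Phi_{r,\xi}(x),\theta_\epsilon(x)\bigr),
\qquad\text{where}\quad
\theta_\epsilon(x)=\min\Bigl\{1,\frac{d_{r,\xi}(x)}\epsilon\Bigr\}.
\]
The constants below may depend on \(r\) and \(H\), but not on \(\epsilon\).
Since \(H\) is smooth and \(H(\cdot,0)\) is constant, \(\abs{D_zH(z,\theta)}\le C\theta\) on \(Q^m_3\times[0,1]\).
By \eqref{eqPhi},
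\begin{equation}\label{eqLipschitz}
\begin{split}
\abs{v_\epsilon(x)-v_\epsilon(y)}
&\le C\theta_\epsilon(x)\abs{\Phi_{r,\xi}(x)-\Phi_{r,\xi}(y)}+C\abs{\theta_\epsilon(x)-\theta_\epsilon(y)}\\
&\le\frac C\epsilon\abs{x-y}.
\end{split}
\end{equation}
Thus \(v_\epsilon\) extends to a Lipschitz map on \(Q^m_2\), which sends \(\overline Q^m\) into the compact set \(H(P^\ell\times[0,1])\subset O\).

On \(Q^m\), the difference \(g_\epsilon=v_\epsilon-w\circ\Phi_{r,\xi}\) is bounded independently of \(\epsilon\) and vanishes outside \(S_\epsilon=\{x\in Q^m:d_{r,\xi}(x)<\epsilon\}\).
By \eqref{eqPhi} and \eqref{eqLipschitz}, for almost every \((x,y)\in S_\epsilon\times Q^m\),
\[
\abs{g_\epsilon(x)-g_\epsilon(y)}\le\frac{C\abs{x-y}}{d_{r,\xi}(x)}.
\]
Lemma~\ref{lemInterpolation} and the local integrability of \(d^{-sp}\) then give
\[
\norm{v_\epsilon-w\circ\Phi_{r,\xi}}_{W^{s,p}(Q^m)}^p\le C\int\limits_{S_\epsilon}d_{r,\xi}^{-sp}\longrightarrow0
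\qquad\text{as \(\epsilon\to0\).}
\]

Finally, fix \(\epsilon\).
As \(t\to0\), the maps \(\varphi_t*v_\epsilon\) converge to \(v_\epsilon\) uniformly on \(\overline Q^m\), with bounded Lipschitz constants.
They therefore belong to \(C^\infty(\overline Q^m;O)\) for small \(t\), and they converge to \(v_\epsilon\) in \(W^{s,p}(Q^m;\R^\nu)\) by Lemma~\ref{lemInterpolation}, applied with \(S=Q^m\) and a constant \(\lambda\).
\end{proof}

\end{document}
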